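\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\ba{{\mathbf a}}
\newcommand\Tr{{\rm Tr}}
\newcommand\Fr{{\rm Fr}}
\newcommand\xt{[\![t]\!]}
\newcommand\xT{(\!(t)\!)}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\Fl{{\mathcal F}l}
\newcommand\Grass{{\rm Grass}}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\numberwithin{equation}{section}

\title{Bounds on weights of nearby cycles on affine flag manifolds
via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group, split over $\F_p$, with split
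maximal torus $T$ and Borel subgroup $B \supset T$. Write $W$ for its Weyl
group and $\widetilde{W} = X_*(T) \rtimes W$ for its extended affine Weyl
group. The Iwahori subgroup $\cB$ lying over $B$ acts on the affine flag
variety $\Fl$. Its orbits $\cB_w$, $w \in \widetilde{W}$, are affine spaces
of dimension $\ell(w)$, and we denote by $IC_w$ the middle extension of
$\Ql[\ell(w)]$ from $\cB_w$ (the prime $\ell$ being different from $p$).

Fix a power $q$ of $p$. Following G\"ortz and Haines, we say that a
$\cB$-equivariant perverse Weil sheaf $\cF$ on $\Fl$ lies in
$P^{\cB}_q(\Fl,\Ql)$ if, at each $\F_q$-point, the traces of the powers
$\Fr_q^n$ of Frobenius ($n \geq 1$) are the values at $q^n$ of one Laurent
polynomial with integer coefficients. Such a sheaf has a finite
Jordan-H\"older series with factors of the form $IC_w(-i)$, $i \in \Z$
(\cite{GH1}, \S 4). If $IC_w(-i)$ occurs $m(\cF,w,i)$ times, one puts
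$$ m(\cF,w) = \sum_i m(\cF,w,i)\, q^i \in \Z[q,q^{-1}]. $$

For a dominant coweight $\mu$, let $\cQ_\mu$ be the corresponding stratum
of the affine Grassmannian $\Grass$. It has dimension $\ell(\mu) :=
\ell(t_\mu)$, where $t_\mu \in \widetilde{W}$ is the translation by $\mu$.
Let $IC_\mu$ be the middle extension of $\Ql[\ell(\mu)]$ from $\cQ_\mu$. We
consider its nearby cycles $R\Psi_\mu$ in two settings. In the
function-field setting $G$ is arbitrary, and $R\Psi_\mu = R\Psi(IC_\mu
\boxtimes \delta)$ is formed on the degeneration of $\Grass \times G/B$ to
$\Fl$ studied in \cite{Ga}; here $\delta$ is the skyscraper sheaf at the
base point. In the $p$-adic setting $G$ is ${\rm GL}_n$ or ${\rm
GSp}_{2n}$, and $R\Psi_\mu = R\Psi(IC_\mu)$ is formed on the degeneration of
$\Grass_{{\mathbb Q}_p}$ to $\Fl_{\F_p}$ constructed in \cite{HN}. In both
cases we choose a lift $\Fr_q$ of the geometric Frobenius to the Galois
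group of the generic point. This makes $R\Psi_\mu$ a $\cB$-equivariant
perverse Weil sheaf on $\Fl$.

The purpose of this note is to give a simple proof of the main theorem of
G\"ortz and Haines in \cite{GH2}.

\begin{thm}[G\"ortz-Haines] \label{main}
In either setting $R\Psi_\mu$ lies in $P^{\cB}_q(\Fl,\Ql)$, and the
following hold for all $w \in \widetilde{W}$ (in particular for all
$\mu$-admissible $w$).
\begin{enumerate}
\item[(1)] $\Tr(\Fr_q,(R\Psi_\mu)_w)$ is a polynomial in $q$ of degree
$\leq \ell(\mu) - \ell(w)$.
\item[(2)] $m(R\Psi_\mu,w)$ is a polynomial in $q$ of degree $\leq
\ell(\mu) - \ell(w)$.
\item[(3)] At every closed point $z \in \cB_w$, the complex
$R\Psi_\mu(\frac{\ell(\mu)}{2})_z$ has weights $\leq \ell(\mu) - \ell(w)$.
\end{enumerate}
\end{thm}

We will use the two basic properties of $R\Psi_\mu$. Let $*$ denote
convolution and let $\pi: \Fl \rightarrow \Grass$ be the projection. Then
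there are isomorphisms, compatible with Frobenius,
\begin{align}
R\Psi_\mu * IC_w &\cong IC_w * R\Psi_\mu \qquad (w \in \widetilde{W}),
\label{eq:central} \\
R\pi_! \, R\Psi_\mu &\cong IC_\mu. \label{eq:push}
\end{align}
In the function-field setting these are due to Gaitsgory (\cite{Ga},
Theorem 1 (b), (d)). In the $p$-adic setting they are due to Haines and
Ng\^o (\cite{HN}, proof of Theorem 11). The results of \cite{HN} are
phrased in terms of semi-simple traces, but the isomorphisms respect the
Galois action and so apply to ordinary traces as well.

\medskip

There are two proofs of Theorem \ref{main} in \cite{GH2}. Both depend on
the formula conjectured by Kottwitz, which expresses the trace of Frobenius
on $R\Psi_\mu$ in terms of the Bernstein elements $\Theta_\lambda$ of the
Iwahori-Hecke algebra. That formula is itself derived from
(\ref{eq:central}) and (\ref{eq:push}), with the help of Bernstein's
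description of the center, its compatibility with the Satake isomorphism,
and Lusztig's computation of the Satake transform of $IC_\mu$ (see
\cite{Lu}). The first proof obtains (3) from de Jong's alterations, the
decomposition theorem and the Rapoport-Zink calculation of semi-stable
nearby cycles. It then passes to (1) and (2) by a symmetry coming from the
Kottwitz formula. The second proof estimates the coefficients of each
$\Theta_\lambda$ by an induction over all Wakimoto functions. This
induction can be replaced by the existence of minimal expressions for the
$\Theta_\lambda$, proved in special cases by Haines and Pettet \cite{HP}
and in general by G\"ortz \cite{Go}, using Ram's alcove walks \cite{Ra}.
That gives the simplest earlier proof known to us.

We start from (\ref{eq:central}) and (\ref{eq:push}) too, but we never
compute the trace function $f$ of $R\Psi_\mu$, and we need none of the
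further results just listed. Let $e$ be the characteristic function of
$G(\F_q\xt)$. By (\ref{eq:push}), the coefficients of $fe$ are
Kazhdan-Lusztig polynomials up to sign, so their degrees are under control.
Since $f$ is central, the same is true of $f\,T_y e = T_y\, fe$ for every
standard basis element $T_y$. If some coefficient of $f$ violated (1), a
suitable choice of $y$ would exhibit it as a leading coefficient in such a
product, once the harmless terms are removed. This argument (Lemma
\ref{additive} and Proposition \ref{cancel}) takes the place of both the
Kottwitz formula and the study of the $\Theta_\lambda$. It yields
polynomiality and the degree bound together.

Comparing leading terms, and moving into a Weyl chamber to make lengths
add, are standard devices for affine Hecke algebras; compare for instance
\cite{Ra}, \S 4. The polynomiality assertion of Proposition \ref{cancel} is
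close to the integral forms of the center and of the Bernstein isomorphism
found by Vign\'eras \cite{Vi}, Ollivier \cite{Ol}, and Cass, van den Hove
and Scholbach \cite{CHS}. For nearby cycles in general there is also an
integrality theorem of Zheng \cite{Zh}, proved with alterations. We do not
use these results. The other results of \cite{GH2}, on Wakimoto sheaves and
on arbitrary varieties over a trait, are not treated here.

\section{From bounds on traces to bounds on multiplicities and weights}

It is convenient to handle all the fields $\F_{q^n}$ at once. Let $\Lambda$
be the ring of sequences $(a_n)_{n \geq 1}$ in $\Ql$. We regard
$\Z[q,q^{-1}]$ as a subring of $\Lambda$, the variable $q$ standing for the
sequence $(q^n)_n$. Let $S_{\rm aff}$ be the set of simple affine
reflections determined by $\cB$. Let $\cH$ be the $\Lambda$-algebra with
basis $T_x$, $x \in \widetilde{W}$, and multiplication given by
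\begin{equation} \label{eq:IM}
\begin{aligned}
T_x T_y &= T_{xy} && \mbox{if $\ell(xy) = \ell(x) + \ell(y)$,} \\
T_x T_s &= q\,T_{xs} + (q-1)\,T_x && \mbox{if $s \in S_{\rm aff}$ and
$\ell(xs) < \ell(x)$.}
\end{aligned}
\end{equation}
By \cite{IM}, taking $n$-th components gives the Iwahori-Hecke algebra of
$G(\F_{q^n}\xT)$, with $T_x$ the characteristic function of the double
coset of $x$ and the Iwahori subgroup of volume $1$. We write elements of
$\cH$ as $h = \sum_x h(x)\,T_x$.

\begin{Def}
For $d \in \Z$, let $\cH_d \subset \cH$ be the $\Z$-span of the elements
$q^i T_x$ with $0 \leq i \leq d - \ell(x)$.
\end{Def}

Thus $h \in \cH_d$ means that every $h(x)$ lies in $\Z[q]$ and has degree
$\leq d - \ell(x)$.

\begin{lem} \label{products}
\begin{enumerate}
\item[(a)] We have $\cH_c \, \cH_d \subseteq \cH_{c+d}$.
\item[(b)] If $T_w$ occurs in $T_x T_y$ and $\ell(w) \geq \ell(x) +
\ell(y)$, then $w = xy$ and $\ell(w) = \ell(x) + \ell(y)$.
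\end{enumerate}
\end{lem}

\noindent{\em Proof.} Write $T_y = T_\omega T_{s_1} \cdots T_{s_r}$ with
$\ell(\omega) = 0$, $s_j \in S_{\rm aff}$ and $r = \ell(y)$. Right
multiplication by $T_\omega$ permutes the basis and preserves lengths. By
(\ref{eq:IM}), right multiplication by $q$ or by $T_s$ sends $\cH_c$ into
$\cH_{c+1}$. This gives (a). The only term of $T_u T_s$ that can be longer
than $T_u$ is $T_{us}$, and it is longer by one. To reach length $\ell(x) +
r$ we must take this term at each of the $r$ steps, which gives (b). \qed

\medskip

A $\cB$-equivariant Weil complex $\cF$ on $\Fl$ has a trace function $[\cF]
\in \cH$, whose coefficient at $x$ is the sequence
$(\Tr(\Fr_q^n,\cF_x))_n$. It is additive in exact sequences, and it turns
convolution into multiplication. By the theorem of Kazhdan and Lusztig
(\cite{KL}, \S\S 4, 5),
\begin{equation} \label{eq:KL}
[IC_w] = (-1)^{\ell(w)} \sum_{x \leq w} P_{x,w}(q)\, T_x,
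\end{equation}
where $P_{x,w} \in \Z[q]$ has degree $\leq \frac{1}{2}(\ell(w) - \ell(x))$
and $P_{w,w} = 1$. In particular the $[IC_w]$ form a $\Lambda$-basis of
$\cH$, and $[IC_w] \in \cH_{\ell(w)}$.

The next lemma is the part of \cite{GH2}, Lemma 2.1 that requires no
symmetry of the trace. We include its proof.

\begin{lem} \label{reduction}
Let $\cF$ be a $\cB$-equivariant perverse Weil sheaf with $[\cF] \in
\cH_d$. Then $\cF$ lies in $P^{\cB}_q(\Fl,\Ql)$. For every $w$, the
function $m(\cF,w)$ is a polynomial of degree $\leq d - \ell(w)$, and
$\cF(\frac{d}{2})_z$ has weights $\leq d - \ell(w)$ at all closed points $z
\in \cB_w$.
\end{lem}

\noindent{\em Proof.} The first assertion holds by definition. For $0 \leq
i \leq d - \ell(w)$, the element $q^i[IC_w]$ lies in $\cH_d$ and equals
$\pm q^i T_w$ plus shorter terms. By induction on length, these elements
span $\cH_d$ over $\Z$. Since $[\cF] = \sum_w m(\cF,w)\,[IC_w]$, comparing
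coefficients in the basis $[IC_w]$ gives the assertion about $m(\cF,w)$.

A Jordan-H\"older factor of $\cF(\frac{d}{2})$ with non-zero stalk at $z
\in \cB_w$ is therefore of the form $IC_y(\frac{d}{2} - i)$ with $y \geq w$
and $i \leq d - \ell(y)$. As $IC_y$ is pure of weight $\ell(y)$
(\cite{BBD}, 5.3.2), this factor is pure of weight
$$ \ell(y) + 2i - d \;\leq\; d - \ell(y) \;\leq\; d - \ell(w). $$
Upper bounds on weights pass to stalks and to extensions, so the last
assertion follows. \qed

\section{A bound on the traces of nearby cycles}

In view of Lemma \ref{reduction}, all of Theorem \ref{main} follows from
the next statement.

\begin{thm} \label{trace}
We have $[R\Psi_\mu] \in \cH_{\ell(\mu)}$.
\end{thm}

We begin with a result about arbitrary central elements of $\cH$.

\subsection{Bounding the coefficients of a central element}

Let $\ba \subset X_*(T) \otimes {\mathbb R}$ be the alcove whose walls
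define $S_{\rm aff}$. Its closure contains $0$, and $\ell(x)$ is the number
of affine root hyperplanes separating $\ba$ from $x\ba$. Let $w_0$ be the
longest element of $W$, and put
$$ N = \ell(w_0), \qquad e = \sum_{u \in W} T_u \in \cH_N. $$
Recall that if $y$ is the shortest element of a coset $yW$, then $\ell(yu)
= \ell(y) + \ell(u)$ for all $u \in W$. The longest element of the coset is
then $yw_0$.

\begin{lem} \label{additive}
For every $x \in \widetilde{W}$ there is an element $v \in \widetilde{W}$,
longest in its coset $vW$, such that $\ell(xv) = \ell(x) + \ell(v)$.
\end{lem}

\noindent{\em Proof.} Let $C$ be the open Weyl chamber containing
$x^{-1}\ba$. Choose $\lambda \in X_*(T) \cap (-C)$, and let $v$ be the
longest element of $t_\lambda W$. The closure of $v\ba$ contains $v(0) =
\lambda$, so $v\ba \subset -C$.

Any affine root hyperplane can be written as $\{\alpha = k\}$, with
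$\alpha$ a root such that $\alpha < k$ on $\ba$. Then $k \geq 0$, so the
half-space $\{\alpha > k\}$ cannot meet both $C$ and $-C$. Thus no
hyperplane separates $\ba$ from both $x^{-1}\ba$ and $v\ba$. The number of
hyperplanes separating $x^{-1}\ba$ from $v\ba$, which is $\ell(xv)$, is
therefore $\ell(x) + \ell(v)$. \qed

\begin{prop} \label{cancel}
If $f \in \cH$ is central and $fe \in \cH_{d+N}$, then $f \in \cH_d$.
\end{prop}

\noindent{\em Proof.} Write $f = g + b$, where $g$ is the sum of those
terms $f(x)T_x$ which lie in $\cH_d$, and $b$ is the sum of the others.
Suppose $b \neq 0$, and choose $x$ of maximal length with $b(x) \neq 0$.
Take $v = yw_0$ as in Lemma \ref{additive}, so that $\ell(v) = \ell(y) +
N$. Since $f$ is central, Lemma \ref{products} (a) gives
\begin{equation} \label{eq:key}
b\,T_y e \;=\; T_y\,(fe) - g\,T_y e \;\in\; \cH_{d + \ell(v)}.
\end{equation}
On the other hand,
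$$ b\,T_y e = \sum_{\ell(x') \leq \ell(x)} \; \sum_{u \in W} b(x')\,
T_{x'} T_{yu}. $$
In each summand $\ell(x') + \ell(yu) \leq \ell(x) + \ell(v) = \ell(xv)$,
and the inequality is strict unless $u = w_0$. By Lemma \ref{products} (b),
$T_{xv}$ can occur only in the summand with $u = w_0$ and $x' = x$, which
is $b(x)\,T_{xv}$. So the coefficient of $T_{xv}$ in $b\,T_y e$ is $b(x) =
f(x)$. By (\ref{eq:key}) this coefficient lies in $\Z[q]$ and has degree at
most
$$ d + \ell(v) - \ell(xv) = d - \ell(x). $$
Hence $f(x)T_x \in \cH_d$, contrary to the choice of $x$. \qed

\subsection{Application to $R\Psi_\mu$}

\noindent{\em Proof of Theorem \ref{trace}.} Put $f = [R\Psi_\mu]$. By
(\ref{eq:central}) it commutes with the basis $[IC_w]$ of $\cH$, so it is
central.

The $n$-th component of $e$ is the characteristic function of
$G(\F_{q^n}\xt)$. Right convolution with it sums a function on
$\Fl(\F_{q^n})$ over the fibers of $\pi$. The Grothendieck-Lefschetz trace
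formula and (\ref{eq:push}) thus give
$$ fe = [\pi^* R\pi_!\, R\Psi_\mu] = [\pi^* IC_\mu]. $$
The map $\pi$ is a locally trivial fibration with fiber $G/B$, which is
smooth and connected of dimension $N$. Hence
$\pi^{-1}(\overline{\cQ}_\mu)$ is closed, irreducible and $\cB$-stable of
dimension $\ell(\mu) + N$. It is therefore the closure of a cell $\cB_w$
with $\ell(w) = \ell(\mu) + N$, and $\pi^* IC_\mu[N] = IC_w$. Now
(\ref{eq:KL}) shows that
$$ fe = (-1)^N [IC_w] \in \cH_{\ell(\mu) + N}, $$
and Proposition \ref{cancel} gives $f \in \cH_{\ell(\mu)}$. This proves
Theorem \ref{trace}, and with it Theorem \ref{main}. \qed

\end{document}
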